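# Lyapunov ridges of deep neural networks trained with weight decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that minimising the training error with weight decay forces a deep tanh network to form ridges of the maximal finite-time Lyapunov exponent along the decision boundary. For weight-decay strength $\kappa$, the logarithmic stretching on the ridges is $\log(1/\kappa)$ to leading order, over a wide range of depths and widths, and the maximal stretching direction is normal to them. Nearly optimal networks cannot avoid these ridges until their width reaches about $\kappa^{-2}$, and this exponent is sharp. For a flat decision boundary we find all global minimisers, at any width $N$ and depth $L$. In large networks the ridge has a universal profile, with thickness of order $\kappa\sqrt{N\log(1/\kappa)/L}$.

---

A feed-forward neural network is a discrete dynamical system in which the layer index acts as time. Its sensitivity to the input can therefore be measured by finite-time Lyapunov exponents (FTLEs) [1,2]. Storm *et al.* [2] found numerically that the maximal FTLE of the last hidden layer forms ridges along the decision boundary, resembling Lagrangian coherent structures [3]. They observed that the ridge height saturates with depth, that the stretching direction turns normal to the ridges, and that the ridges fade in wide networks. Similar ridges appear in neural differential equations [4].

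The closest theory is that of Panahi, Nazerian and Pezeshki [5]. For Gaussian classes, and assuming that training recovers the optimal predictor, they determined when the FTLE of the *output* peaks at the decision boundary. For the *hidden* layers they gave sufficient structural conditions for a ridge, and a fine-tuning procedure designed to create one. This leaves open whether an ordinary training objective produces hidden ridges by itself. If it does, how high and how thick are they, and at which width do they disappear?

We answer these questions for two separable classes and training with weight decay, without structural assumptions on the trained weights. We first show that in any tanh network the largest exponents are confined to a small volume. We then show that every near-minimiser of the training objective attains such exponents on smooth sheets along the decision boundary. This covers the circular boundary of Ref. [2]. Finally, we solve the training problem for a flat boundary, which gives the shape of the ridge.

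*Finite-time Lyapunov exponents.* The network has $d\ge2$ inputs $\boldsymbol x^{(0)}=\boldsymbol x$ and $L$ hidden layers of $N$ neurons,

$$\boldsymbol x^{(\ell)}=g(\boldsymbol b^{(\ell)}),\qquad \boldsymbol b^{(\ell)}=\mathbb W^{(\ell)}\boldsymbol x^{(\ell-1)}-\boldsymbol\theta^{(\ell)},\qquad g=\tanh .$$

The local field of the single output neuron is $z=b^{(L+1)}$. Let $\Lambda_1\ge\Lambda_2\ge\dots$ be the singular values of $\mathbb J=\partial\boldsymbol x^{(L)}/\partial\boldsymbol x$. The maximal FTLE is $\lambda_1=L^{-1}\log\Lambda_1$, and the corresponding right singular vector is the maximal stretching direction. We write $s_\ell\ge\sigma_\ell$ for the two largest singular values of $\mathbb W^{(\ell)}$, and set

$$K_\ell=s_1\cdots s_\ell,\qquad K=K_{L+1},\qquad F=\prod_{\ell=1}^{L}\|\mathbb W^{(\ell)}\|_{\rm F},$$

where $\|\cdot\|_{\rm F}$ is the Frobenius norm. Since $0<g'\le1$, we have $\Lambda_1\le K_L\le F$. Our first result says that $\Lambda_1$ can approach $F$ only on a small set when $F\gg\sqrt N$.

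**Theorem 1.** *For any weights and thresholds, and any straight segment with unit direction $\boldsymbol e$ and arc length $u$,*

$$\int|\mathbb J\boldsymbol e|^2\,{\rm d}u\le2\sqrt N\,F. \tag{1}$$

*Hence the average of $\Lambda_1^2$ over any cube of side $R$ is at most $2d\sqrt NF/R$.*

*Proof.* For a smooth function $f$ on an interval $[u_0,u_1]$, let

$$V(f)=|f(u_0)|+|f(u_1)|+\int|f'|\,{\rm d}u .$$

This is the total variation of $f$ extended by zero. It is a norm, and it does not increase when $f$ is restricted to a subinterval. We claim that for real-analytic $b(u)$,

$$V\big(g'(b)\,b'\big)\le V(b'). \tag{2}$$

This is trivial for constant $b$. Otherwise, cut the interval at the finitely many zeros of $b'$. Both sides of (2) are additive over the pieces, so we may assume that $b$ is monotone. Since $g'$ is unimodal, $I_v=\{u:g'(b(u))>v\}$ is then an interval for each $v\in(0,1)$. Now $g'(b)b'=\int_0^1\mathbf 1_{I_v}b'\,{\rm d}v$, and (2) follows from the triangle inequality for the total variation.

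Put $V_i^{(\ell)}=V({\rm d}x_i^{(\ell)}/{\rm d}u)$. Equation (2) gives $V_i^{(\ell)}\le\sum_j|w_{ij}^{(\ell)}|V_j^{(\ell-1)}$, so $|\boldsymbol V^{(\ell)}|\le\|\mathbb W^{(\ell)}\|_{\rm F}|\boldsymbol V^{(\ell-1)}|$. As $|\boldsymbol V^{(0)}|=2$, we obtain $|\boldsymbol V^{(L)}|\le2F$.

Integrating by parts and using $|x_i^{(L)}|\le1$ yields $\int({\rm d}x_i^{(L)}/{\rm d}u)^2{\rm d}u\le V_i^{(L)}$. Summing over $i$ proves (1), by the Cauchy–Schwarz inequality. For the cube, use $\Lambda_1^2\le\sum_j|\mathbb J\boldsymbol e_j|^2$ and integrate the $j$th term along the edge direction $\boldsymbol e_j$. ∎

The bound has no depth-dependent prefactor. A single layer of identical neurons attains $2/3$ of it. Nakhleh and Nowak [6] use an analogue of Eq. (2) for the ReLU function.

*Curved decision boundaries.* We take inputs in $\Omega=[-1,1]^d$, with targets $t={\rm sign}\,p(\boldsymbol x)$. The decision boundary $\Gamma=\{p=0\}\cap\Omega$ is non-empty, and $\nabla p\ne0$ on it. Either $\Gamma$ avoids the faces of $\Omega$, or $p=x_1$. We treat two cases:

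- (A) $p$ is the output field of a fixed tanh network. This includes $p=x_1$, with no hidden layer.
- (B) $p$ is a polynomial, such as $|\boldsymbol x|^2-R_0^2$ for a circle.

Training minimises

$$E=\frac{\mathcal L}{\kappa}+\sum_{\ell=1}^{L+1}\|\mathbb W^{(\ell)}\|_{\rm F}^2,\qquad \mathcal L=\int\varphi(tz)\,{\rm d}\mu, \tag{3}$$

over weights and thresholds. Here $\kappa$ is the weight-decay strength, and we write $k=\log(1/\kappa)$.

The loss $\varphi\ge0$ is continuous and non-increasing, with $\varphi(\frac12)>0$ and $\varphi(u)\le Ce^{-u}$ for $u\ge0$. The squared error of a tanh output neuron, used in Ref. [2], is $\varphi(u)=(1-\tanh u)^2$. The cross entropy and the squared hinge loss also qualify. Let $u_\kappa$ be the smallest $u\ge1$ with $\varphi(u)\le\kappa$.

The training distribution $\mu$ on $\Omega$ must resolve the scale $\kappa$. We require for balls $\mathcal B$ that

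$$c_1r^d\le\mu(\mathcal B(\boldsymbol x,r))\le c_2r^d\qquad(\boldsymbol x\in\Omega,\ \kappa\le r\le1). \tag{4}$$

This holds for the uniform distribution. By a Chernoff bound on a grid of spacing of order $\kappa$, it also holds with high probability for a finite training set of at least $Ck\kappa^{-d}$ independent uniform patterns.

Constants $c$, $C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $d,p,\varphi,c_1,c_2$. Define

$$\beta_0=1+k^2/L\ \ \text{in case (A)},\qquad \beta_0=\log k+k^2/L\ \ \text{in case (B)}.$$

**Theorem 2.** *Let $\kappa$ be sufficiently small, $L\le c/\kappa$, and $\beta_0\le\beta\le k/2$. Let $N\ge\max(u_\kappa^2,C)$ in case (A), and $N\ge\max(u_\kappa^2,Ck)$ in case (B). Every network with $E\le\inf E+\beta$ has the following properties.*

*(i) Everywhere, $L\lambda_1\le k+O(\beta)$.*

*(ii) Every point of $\Gamma$, apart from a fraction $e^{-\beta}$ of its area, lies within distance $\kappa e^{O(\beta)}$ of the centre of a smooth sheet $S$ on which*

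$$L\lambda_1=k+O(\beta). \tag{5}$$

*The sheet is part of a level surface of $z$ with $|z|\le\frac12$. Its geodesic radius is at least $e^{-O(\beta)}$, and its principal curvatures are at most $e^{O(\beta)}$ in magnitude.*

*(iii) In every cube of side $R$, apart from a fraction $e^{-\beta}$ of its volume,*

$$L\lambda_1\le k-\frac12\log\frac{R}{\kappa\sqrt N}+O(\beta). \tag{6}$$

*(iv) On $S$, both $\Lambda_2$ and the sine of the angle between the maximal stretching direction and the normal of $S$ are at most $(C\beta/L)^{L/2}$.*

*Conversely, (v) there is a network with $E\le\inf E+O(\beta_0)$ for which, throughout $\Omega$,*

$$\kappa\Lambda_1=|\nabla p|+O\big(\kappa+1/(N\kappa^2)\big). \tag{7}$$

The proof is in Appendices A–C. For $L\ge k^2$ one can take $\beta$ constant in case (A), and of order $\log k$ in case (B). For any $L\gg k$ one can take $\beta=o(k)$. Width $N\ge Ck^2$ always suffices, and a constant width suffices for the squared hinge loss in case (A). The upper limit on $L$ arises because each transmitting layer adds about one unit to $E$, while the zero network has $E=\varphi(0)/\kappa$.

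We draw four conclusions. First, training creates ridges. If $N\le\kappa^{-2+\epsilon}$ and $\beta=o(k)$, then by Eqs. (5) and (6) the sheets rise at least $[\epsilon/4-o(1)]k$ above the bulk of any fixed cube, on either side of $\Gamma$. The network is undecided on these sheets. This agrees with the correlation between large FTLEs and predictive uncertainty reported in Ref. [2].

Second, the height saturates. To leading order, Eq. (5) depends on neither $L$ nor $N$. The exponent $\lambda_1$ on the ridge thus decreases as $k/L$.

Third, the sheets act like repelling coherent structures [3]. The network stretches them strongly in the normal direction and contracts them tangentially, faster than exponentially in $L$.

Fourth, the exponent in the critical width $\kappa^{-2}$ is sharp for near-minimisers. When $N\gg\kappa^{-2}$, Eq. (7) describes a nearly optimal network whose FTLE field has no structure on small scales. For the circle it has $\Lambda_1\approx2|\boldsymbol x|/\kappa$, which increases straight through the decision boundary.

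*Flat decision boundary.* Now take $p=x_1$, uniform $\mu$, and $\varphi(u)=(1-\tanh u)^2$. Let $\boldsymbol n=N^{-1/2}(1,\dots,1)^{\sf T}$. We call a sequence of layers a *chain* with gains $\gamma_j>0$ if it maps a scalar $y_0$ to the states $y_j\boldsymbol n$, where

$$y_j=\sqrt N\tanh b_j,\qquad b_j=\gamma_jy_{j-1}/\sqrt N. \tag{8}$$

After its first layer, a chain has weights $\gamma_j\boldsymbol n\boldsymbol n^{\sf T}$ and zero thresholds.

**Theorem 3.** *For all $N,L\ge1$ and $\kappa>0$, $E$ has a global minimiser. Up to sign changes of neurons, every minimiser with non-zero weights is a chain with $y_0=x_1$, gains $s_1\le\dots\le s_L$, and output field $z=s_{L+1}y_L$. It has $\Lambda_2=0$, its stretching direction is normal to $\Gamma$, and $\Lambda_1$ is a strictly decreasing function of $|x_1|$. With $w^{-2}=N^{-1}\sum_{\ell=1}^LK_\ell^2$,*

$$e^{-x_1^2/w^2}\le\frac{\Lambda_1}{K_L}\le\Big(1+\frac{2x_1^2}{3w^2}\Big)^{-3/2}. \tag{9}$$

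*If $\kappa$ is small, $k^2\le L\le c/\kappa$, and $N\ge L^2$, then*

$$K_L\asymp1/\kappa,\qquad w\asymp\kappa\sqrt{Nk/L}. \tag{10}$$

*In this range, as $\kappa\to0$ with $x_1/w$ bounded,*

$$L\lambda_1=\log K_L-\frac32\log\Big(1+\frac{2x_1^2}{3w^2}\Big)+o(1). \tag{11}$$

The proof is in Appendix D. The theorem is a non-linear counterpart of the exact solution for deep linear networks with weight decay [7].

There is exactly one ridge, and it lies on the decision boundary. Up to constants, its thickness depends on the layout only through $N/L$. So ridges are sharpest in narrow, deep networks, as seen in Ref. [2]. By Eqs. (9) and (10), the FTLE field of the exact minimiser becomes flat across $\Omega$ when $N$ grows beyond

$$N_{\rm c}\asymp\frac{L}{\kappa^2\log(1/\kappa)} .$$

Reference [2] attributed the loss of ridges in wide networks to random embedding. Here the mechanism is different, since the hidden weights are fully trained and have rank one. A wide network shares the signal among so many neurons that none of them saturates. The crest keeps its height, and the surroundings rise to meet it.

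*Conclusions.* Hidden FTLE ridges follow from minimising a standard training objective. A small error requires strong stretching at the decision boundary. Weight decay keeps the product of the weight norms close to the required stretching, and Theorem 1 then leaves little room for strong stretching elsewhere. This argument fixes the ridge height and the critical width. For a flat boundary we also obtained the full profile.

Theorems 2 and 3 concern near-minimisers and minimisers of Eq. (3), and we have not shown that stochastic gradient descent finds them. Theorem 1 and the Lemma in Appendix C hold for arbitrary weights, so they also constrain networks trained without weight decay. For curved boundaries, we have not excluded additional thin ridges away from $\Gamma$, nor shown that exact minimisers lose their ridges at large width. These questions remain open, as does the case of more than two classes.

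---

*Appendix A: Chains.* For a chain of $n$ layers put $G_j=\gamma_1\cdots\gamma_j$ and $Q=N^{-1}\sum_{j=1}^nG_j^2$. Since $|y_j|\le G_j|y_0|$,

$$b_j^2\le G_j^2y_0^2/N,\qquad \sum_jb_j^2\le Qy_0^2. \tag{12}$$

Let $\chi(b)=\coth^2b-b^{-2}$. Then $\chi=\frac23+O(b^2)$ and $\frac23\le\chi\le1$. The upper bound follows from $|\sinh b|\ge|b|$. The lower bound follows from $\sinh^{-2}b=\sum_{m\in\mathbb Z}(b+{\rm i}\pi m)^{-2}\ge b^{-2}-\frac13$.

Equation (8) gives $y_j^{-2}=(\gamma_jy_{j-1})^{-2}+\chi(b_j)/N$. Multiplying by $G_j^2$ and summing,

$$\Big(\frac{G_ny_0}{y_n}\Big)^2=1+\frac{y_0^2}{N}\sum_jG_j^2\chi(b_j)\ \in\ \Big[1+\tfrac23Qy_0^2,\ 1+Qy_0^2\Big]. \tag{13}$$

With $y_n'={\rm d}y_n/{\rm d}y_0$, we also have

$$\frac{y_n'}{G_n}=\prod_j{\rm sech}^2b_j,\qquad \frac{y_n}{G_ny_0}=\prod_j\frac{\tanh b_j}{b_j}.$$

Now $e^{-b^2}\le{\rm sech}^2b\le(\tanh b/b)^3$. The second step is Lazarević's inequality $\cosh b\le(\sinh b/b)^3$, which follows by comparing Taylor coefficients. Hence

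$$e^{-Qy_0^2}\le y_n'/G_n\le\big(1+\tfrac23Qy_0^2\big)^{-3/2}. \tag{14}$$

The ratio of ${\rm sech}^2b$ to $(\tanh b/b)^3$ is $1+O(b^4)$. So by Eqs. (12) and (13), the upper bound in (14) is asymptotically exact if $Qy_0^2$ stays bounded and $\max_j|b_j|\to0$.

*Appendix B: A comparison network.* We construct a network that satisfies Eq. (7) and has

$$E\le L+2k+O(\beta_0). \tag{15}$$

Its first $m=O(1)$ hidden layers approximate $p$. We need the squared weights of these layers to sum to $O(1)$. We also need an affine readout $h$ of layer $m$, with weight norm at most one, and a number $\alpha\in(0,1]$ such that

$$|h/\alpha-p|\le\kappa,\qquad|\nabla h/\alpha-\nabla p|\le\kappa\qquad\text{on }\Omega. \tag{16}$$

In case (A), take $h=\alpha p$ with constant $\alpha$. Unused neurons get zero weights.

In case (B) we use finite differences of $g$, following Mhaskar [8]. Write $p$ as a constant plus a finite linear combination of powers $y^j$, where $y=\boldsymbol\xi\cdot\boldsymbol x$ and $|y|\le1$ on $\Omega$. Let $M=\lceil k\rceil$ and $\varepsilon=M^{-1/2}$. Fix $\theta$ at which no derivative of $g$ vanishes.

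Markov's inequality gives $|P^{(j)}(0)|\le M^{2j}\max_{[-1,1]}|P|$ for polynomials $P$ of degree at most $M$. By duality and Carathéodory's theorem, there are at most $M+2$ nodes $\tau_i\in[-1,1]$ and coefficients $a_i$ such that

$$P^{(j)}(0)=\sum_ia_iP(\tau_i)\ \text{ for all such }P,\qquad\sum_i|a_i|\le M^{2j}.$$

The Taylor coefficients of $g$ at $\theta$ are bounded by 2, by Cauchy's estimate on the unit disc. Therefore

$$\sum_ia_i\,g(\theta+\varepsilon\tau_iy)=g^{(j)}(\theta)\,\varepsilon^jy^j+O(M^{2j+1}\varepsilon^{M+1}),$$

and the same error bound holds after differentiating in $y$. After division by $\varepsilon^j$, the error is $o(\kappa)$. One layer of $O(k)$ neurons thus achieves (16). Its squared weights sum to $O(M\varepsilon^2)=O(1)$, and $1/\alpha\le k^{O(1)}$.

The remaining $n=L-m$ layers form a chain with $y_0=h$, and we set $z=2y_n$. (Layers of identical tanh neurons are also used as amplifiers in Ref. [9].) Put $G=1/(\alpha\kappa)$. The hypotheses imply $L\ge2k$, and $\log G\le n\le G-1$. Choose

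$$G_j=\frac{n+1}{n-j+1}\Big(\frac{G}{n+1}\Big)^{j/n},\qquad j=0,\dots,n.$$

Then $G_0=1$, $G_n=G$, and $G_j\le G/(n-j+1)$, so $Q\le2G^2/N$. Moreover,

$$0\le\log\gamma_j\le\frac{\log G}{n}+\frac1{n-j+1}\le2 .$$

In this range $\gamma^2=1+2\log\gamma+O(\log^2\gamma)$. It follows that

$$\sum_j\gamma_j^2=n+2\log G+O(1+k^2/L)=L+2k+O(\beta_0).$$

It remains to bound the error. Equation (13) gives $y_n^{-2}\le(Gh)^{-2}+2/N$. So $z$ has the sign of $h$, and

$$\min(G|h|,\sqrt N)\le|z|\le2G|h|.$$

By (16), $|Gh-p/\kappa|\le1$. Where $|p|\le2\kappa$, this gives $|z|\le6$. Elsewhere $tz\ge\min(|p|/2\kappa,u_\kappa)$, so that $\varphi(tz)\le Ce^{-|p|/2\kappa}+\kappa$. Equation (4) implies $\mu(|p|\le r)\le Cr$ for $r\ge\kappa$. Hence $\mathcal L=O(\kappa)$, which proves (15).

Finally, $\Lambda_1=y_n'|\nabla h|$ and $Qh^2=O(1/(N\kappa^2))$. Equations (14) and (16) now give (7).

*Appendix C: Proof of Theorem 2.* We begin by showing that a small error requires steep gradients near $\Gamma$.

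**Lemma.** *There is a constant $r_0>0$ such that the following holds for any network and $\kappa\le r\le r_0$. For all $\boldsymbol y\in\Gamma$ outside a set of area $C\mathcal L/r$, the ball $\mathcal B(\boldsymbol y,3r)$ contains a point with $|z|\le\frac12$ and $|\nabla z|\ge1/(6r)$.*

*Proof.* Consider the two balls of radius $r$ whose centres lie at distance $2r$ from $\boldsymbol y$ along the normal of $\Gamma$. For small $r_0$, their centres lie in $\Omega$ and the balls have opposite targets.

Suppose that each ball contains a point with $tz\ge\frac12$. The segment joining these points has length at most $6r$, and it contains a subsegment on which $z$ runs through $[-\frac12,\frac12]$. The mean-value theorem supplies the required point.

Otherwise $tz<\frac12$ throughout one of the balls, so

$$\int_{\mathcal B(\boldsymbol y,3r)}\varphi(tz)\,{\rm d}\mu\ge c_1\varphi(\tfrac12)\,r^d .$$

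Integrate this over all such $\boldsymbol y$. Any ball of radius $3r$ meets $\Gamma$ in area at most $Cr^{d-1}$, so the left side integrates to at most $Cr^{d-1}\mathcal L$. ∎

Now let $E\le\inf E+\beta$. By (15), $\mathcal L\le\kappa E\le2c$, where $c$ is the constant in the condition $L\le c/\kappa$. If $c$ is small, we may apply the Lemma with $r$ a large constant multiple of $\mathcal L+\kappa$, so that the exceptional set is not all of $\Gamma$. Since $|\nabla z|\le K$, this yields

$$\log K\ge k-\log(1+\mathcal L/\kappa)-C. \tag{17}$$

Next we split the weight norm, as Jacot [10] did for ReLU networks:

$$E=L+1+\mathcal L/\kappa+2\log K+\Delta,\qquad\Delta=\sum_{\ell=1}^{L+1}\Delta_\ell, \tag{18}$$

$$\Delta_\ell=(s_\ell^2-1-2\log s_\ell)+(\|\mathbb W^{(\ell)}\|_{\rm F}^2-s_\ell^2).$$

Both brackets are non-negative. Equations (17) and (18) give $\inf E\ge L+2k-C$. Together with Appendix B, this proves (v).

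Combining (15), (17) and (18) gives $\mathcal L/\kappa-2\log(1+\mathcal L/\kappa)+\Delta\le O(\beta)$. Therefore

$$\mathcal L=O(\beta\kappa),\qquad\Delta=O(\beta),\qquad\log K=k+O(\beta),\qquad\log s_{L+1}=O(\beta). \tag{19}$$

The last estimate uses $\Delta_{L+1}\le\Delta$. Part (i) follows from $\Lambda_1\le K/s_{L+1}$.

For (iii), note that $\|\mathbb W^{(\ell)}\|_{\rm F}^2\le\exp(\|\mathbb W^{(\ell)}\|_{\rm F}^2-1)=s_\ell^2e^{\Delta_\ell}$. Thus $F\le e^{k+O(\beta)}$. By Theorem 1, $\Lambda_1^2\le2d\,e^\beta\sqrt NF/R$ outside a fraction $e^{-\beta}$ of the cube. This gives (6).

For (ii), apply the Lemma with $r=C\beta e^\beta\kappa$, which is less than $r_0$ because $\beta\le k/2$. Near all but a fraction $e^{-\beta}$ of $\Gamma$ we obtain a point $\boldsymbol x_*$ with $|z|\le\frac12$ and $|\nabla z|\ge Ke^{-O(\beta)}$. We must show that this steepness persists along the level surface through $\boldsymbol x_*$.

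At a point with $\nabla z\ne0$, let $\boldsymbol\nu=\nabla z/|\nabla z|$, and let $\boldsymbol\tau$ be a unit vector orthogonal to $\boldsymbol\nu$. Put $\mathbb M_\ell=\partial\boldsymbol b^{(\ell)}/\partial\boldsymbol x$ and $\boldsymbol q_\ell=\partial z/\partial\boldsymbol b^{(\ell)}$. Then

$$|\boldsymbol q_\ell|\le K/K_\ell,\qquad\boldsymbol q_\ell\cdot\mathbb M_\ell\boldsymbol\tau=0,\qquad\boldsymbol q_\ell\cdot\mathbb M_\ell\boldsymbol\nu=|\nabla z|.$$

So the parallelogram spanned by $\mathbb M_\ell\boldsymbol\tau$ and $\mathbb M_\ell\boldsymbol\nu$ has area at least $|\mathbb M_\ell\boldsymbol\tau||\nabla z|K_\ell/K$. Layer $j$ multiplies areas by at most $s_j\sigma_j$, so this area is also at most $K_\ell\,\sigma_1\cdots\sigma_\ell$. Since $\sum_j\sigma_j^2\le\Delta$, the inequality of arithmetic and geometric means gives

$$|\mathbb M_\ell\boldsymbol\tau|\le\frac{K}{|\nabla z|}\Big(\frac\Delta\ell\Big)^{\ell/2}. \tag{20}$$

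For a unit vector $\boldsymbol e$, the chain rule reads

$$\nabla^2z(\boldsymbol\tau,\boldsymbol e)=\sum_{\ell=1}^L\sum_i\frac{\partial z}{\partial x_i^{(\ell)}}\,g''(b_i^{(\ell)})\,(\mathbb M_\ell\boldsymbol\tau)_i(\mathbb M_\ell\boldsymbol e)_i .$$

Here $|g''|\le1$, $|\partial z/\partial\boldsymbol x^{(\ell)}|\le K/K_\ell$, and $|\mathbb M_\ell\boldsymbol e|\le K_\ell$. By the Cauchy–Schwarz inequality,

$$\sum_{\ell\ge1}(\Delta/\ell)^{\ell/2}\le\sum_{\ell\ge1}2^{-\ell/2}\sqrt{(2\Delta)^\ell/\ell!}\le e^\Delta .$$

With (20), this yields

$$|\nabla^2z(\boldsymbol\tau,\boldsymbol e)|\le K^2e^\Delta/|\nabla z|. \tag{21}$$

Along any curve in the level surface, $|\nabla z|^2$ therefore changes at a rate of at most $2K^2e^\Delta$. It stays above half its initial value within geodesic distance

$$|\nabla z(\boldsymbol x_*)|^2/(4K^2e^\Delta)=e^{-O(\beta)}$$

of $\boldsymbol x_*$. Let $S$ be this geodesic ball. It is smooth because $\nabla z\ne0$ on it. By (21), its principal curvatures are bounded by $K^2e^\Delta/|\nabla z|^2=e^{O(\beta)}$. Equation (5) follows from $\Lambda_1\ge|\nabla z|/s_{L+1}$, Eq. (19), and (i). This proves (ii).

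For (iv), Eq. (20) shows that on $S$

$$|\mathbb J\boldsymbol\tau|\le|\mathbb M_L\boldsymbol\tau|\le e^{O(\beta)}(\Delta/L)^{L/2}\le(C\beta/L)^{L/2},$$

where we used $L\ge4\beta$. The min–max principle bounds $\Lambda_2$ by the same quantity. The maximal stretching direction $\boldsymbol v$ satisfies $\Lambda_1^2\,\boldsymbol v\cdot\boldsymbol\tau=\mathbb J\boldsymbol v\cdot\mathbb J\boldsymbol\tau$, so $|\boldsymbol v\cdot\boldsymbol\tau|\le|\mathbb J\boldsymbol\tau|/\Lambda_1$. Since $\Lambda_1\ge e^{-O(\beta)}$ on $S$, the bound on the angle follows after enlarging $C$. ∎

*Appendix D: Proof of Theorem 3.* Pair each input with $x_1>0$ with its mirror image in $\Gamma$, denoted by a bar. Put $\boldsymbol\delta_\ell=\frac12(\boldsymbol x^{(\ell)}-\bar{\boldsymbol x}^{(\ell)})$. We use

$$\tfrac12|\tanh b-\tanh\bar b|=\frac{\sinh|b-\bar b|}{\cosh(b+\bar b)+\cosh(b-\bar b)}\le\tanh\tfrac12|b-\bar b|. \tag{22}$$

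For $b\ne\bar b$, equality requires $b=-\bar b$. The function $v\mapsto\tanh^2\sqrt v$ is strictly concave, because its derivative $(\tanh b/b)\,{\rm sech}^2b$ decreases with $b=\sqrt v$. Jensen's inequality then gives

$$|\boldsymbol\delta_\ell|\le\sqrt N\tanh\frac{|\mathbb W^{(\ell)}\boldsymbol\delta_{\ell-1}|}{\sqrt N}\le\sqrt N\tanh\frac{\|\mathbb W^{(\ell)}\|_{\rm F}\,|\boldsymbol\delta_{\ell-1}|}{\sqrt N}. \tag{23}$$

Thus $|\boldsymbol\delta_L|\le y_L$, where $y_L$ is computed from the chain with $y_0=x_1$ and gains $\|\mathbb W^{(\ell)}\|_{\rm F}$. By convexity of the square and Eq. (22), the error of the pair obeys

$$(1-\tanh z)^2+(1+\tanh\bar z)^2\ge2\big[1-\tanh(\|\mathbb W^{(L+1)}\|_{\rm F}\,y_L)\big]^2 .$$

The right side is the error of the chain. So no network has smaller $E$ than the chain with the same norms. On chains, allowing zero gains, $E$ is a continuous and coercive function of the gains and the output weight. A minimiser therefore exists.

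If one weight matrix of a minimiser vanishes, the output is constant, and all the others must vanish too. Otherwise, all the inequalities above are equalities for almost every pair. Fix one such pair.

- Equality in the second step of (23) forces $\mathbb W^{(\ell)}$ to have rank one, with rows parallel to $\boldsymbol\delta_{\ell-1}$.
- Equality in Jensen's inequality forces these rows to have equal norms.
- Equality in (22) forces $\boldsymbol b^{(\ell)}=-\bar{\boldsymbol b}^{(\ell)}$. Since $\boldsymbol\delta_0=x_1\boldsymbol e_1$, induction on $\ell$ shows that all thresholds vanish.

The output neuron is treated in the same way. The minimiser is thus a chain, up to signs of neurons, and its gains are $s_\ell$. Its Jacobian has rank one, with $\Lambda_1=K_L\prod_\ell{\rm sech}^2b_\ell$. Each $|b_\ell|$ increases strictly with $|x_1|$, so $\Lambda_1$ decreases strictly. Equation (9) is Eq. (14) with $Q=w^{-2}$.

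To order the gains, let $\eta_j={\rm d}\log\tanh b_j/{\rm d}\log b_j=2b_j/\sinh2b_j$. This satisfies $0<\eta_j\le1$ and $\eta_j\ge1-\frac23b_j^2$. Stationarity of $E$ with respect to $\log s_\ell$ gives

$$s_\ell^2=\frac1{2\kappa}\int_0^1|\varphi'(z)|\,z\prod_{j=\ell}^L\eta_j\;{\rm d}x_1,\qquad\ell=1,\dots,L+1. \tag{24}$$

Hence $s_1\le\dots\le s_{L+1}$, and so $K_\ell\le K^{\ell/(L+1)}$.

Now assume $k^2\le L\le c/\kappa$ and $N\ge L^2$. Theorem 2 applies with $\beta=2$, and Eq. (19) gives $K\asymp K_L\asymp1/\kappa$. Put $q=Q/K^2=N^{-1}\sum_{\ell\le L}(K_\ell/K)^2$. Summing a geometric series,

$$q\le\frac{1}{N\,(K^{2/(L+1)}-1)}\le\frac{CL}{Nk}\le\frac{C}{Lk}\le\frac C{k^3}. \tag{25}$$

For a matching lower bound we show that all gains are close to one. Equation (13) gives $z^{-2}\le(Kx_1)^{-2}+q$. For $x_1>0$ it follows that

$$|\varphi'(z)|\,z\le Ce^{-2z}\le C\big(e^{-Kx_1}+e^{-1/\sqrt q}\big).$$

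By (12), $1-\prod_j\eta_j\le qK^2x_1^2$. Inserting both bounds into (24), and using (25),

$$s_{L+1}^2-s_1^2\le\frac{Cq}{\kappa}\Big(\frac1K+K^2e^{-ck^{3/2}}\Big)=O(q)=O(k/L).$$

Also $s_1^2\le K^{2/(L+1)}=1+O(k/L)$. Thus $s_\ell\le1+O(k/L)$ for every $\ell$.

The last $\lfloor L/k\rfloor$ ratios $K_\ell/K$ are consequently bounded below by a positive constant, so $q\ge cL/(Nk)$. Together with (25) and $w^{-2}=qK^2$, this proves (10).

Finally, Eq. (12) and $K_\ell\le K$ give

$$\max_\ell b_\ell^2\le\frac{(x_1/w)^2}{Nq}=O(k/L)\,(x_1/w)^2 .$$

This tends to zero for bounded $x_1/w$, because $k/L\le1/k$. The last statement of Appendix A then yields (11). ∎
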